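\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{gap}{Gap Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}

\title{Isovariant homotopy equivalences, collars and the Gap Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Straus--Browder theorem says that, under the Gap Hypothesis, an equivariant homotopy equivalence of closed smooth $G$--manifolds can be deformed to an isovariant one. We give a short proof for semifree actions with $\dim M\ge 2\dim M^G+3$. The free points that map to the fixed set are absorbed into a collar by general position, and Poincar\'e duality does the rest. The published statement also allows $\dim M=2\dim M^G+2$. We prove it in that dimension for groups of odd order and for simply connected manifolds, among others, and we show by a $16$--dimensional example that it is false in general.
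\end{abstract}

\maketitle

Section~\ref{s1} describes earlier work. The short proof occupies Sections~\ref{s3} and~\ref{s4}, which depend only on the notation of Section~\ref{s2}.

\section{Background}\label{s1}

An equivariant map $f\colon M\to N$ is \emph{isovariant} if $x$ and $f(x)$ always have the same isotropy group. An action is \emph{semifree} if it is free off the fixed set, and for such actions isovariance means that $f^{-1}(N^G)=M^G$. Surgery on group actions works best with isovariant maps, whereas homotopy theory supplies equivariant ones. The usual bridge between the two is a dimension condition.

\begin{gap}
If $K\subset H$ are isotropy groups and a component $F$ of $M^H$ is properly contained in a component $F'$ of $M^K$, then $2\dim F+2\le\dim F'$.
\end{gap}

The Straus--Browder theorem, as stated by Schultz \cite[Theorem 1.1]{Sc}, asserts that under this hypothesis an equivariant homotopy equivalence of closed connected oriented smooth $G$--manifolds is equivariantly homotopic to an (almost) isovariant homotopy equivalence. The proof in \cite{Sc} is for semifree actions of finite groups (Theorem 2.2 there), and these are the actions treated here.

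There are three earlier approaches. The unpublished arguments of Straus and Browder use Wall's surgery theory; see \cite{Sc2} for an account. The argument of \cite{Sc} uses Kawakubo's theorem on equivariant tangent bundles, the destabilization of equivariant spherical fibrations, and the diagram cohomology and isovariant Whitehead theorem of \cite{DuS}. Kirstein and Kremer \cite{KK} obtain the range $\dim M\ge2\dim M^G+3$ from genuine equivariant spectra and Klein's Poincar\'e embedding theorem.

\subsection*{Focus of this paper}

Our proof in that range uses only general position, regular neighborhoods, Poincar\'e duality and elementary homotopy theory. It is short because we make no attempt to compare the normal bundles of the fixed sets first. The unwanted preimage of the fixed set is allowed to run into a tubular neighborhood, and a single move removes all of it. The equivalence of the normal sphere bundles comes out at the end.

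We do not prove the statement exactly as printed in \cite{Sc}, because it is false when $\dim M=2\dim M^G+2$. Section~\ref{s2} says what we prove in that dimension and what we leave undecided.

Several of the ideas are borrowed. Removing an intersection along an embedded track found in a homotopy pullback is the method of Hatcher and Quinn \cite{HQ}; see \cite{KW} for an equivariant theory. Absorption into a collar and piping come from engulfing \cite{Ze}. Connolly, Davis and Khan \cite{CDK} treat isolated fixed points. Straightening near the fixed set is from \cite{DuS}, and recognition principles like Proposition~\ref{straight} appear in \cite{Sc,Sc2}. The counterexample combines Cappell's quadratic form and his use of Arf invariants of covers \cite{Ca}, the replacement of fixed sets \cite{CW}, and Morimoto's use of meridians to alter self-intersections \cite{Mo}.

\section{Statements of main results}\label{s2}

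Let $G$ be a finite group acting smoothly and semifreely on closed connected oriented $n$--manifolds $M$ and $N$. The actions need not preserve orientation. Let $f\colon M\to N$ be an equivariant homotopy equivalence, and put $A=M^G$ and $B=N^G$. There is nothing to prove unless $\emptyset\ne A\ne M$, so we assume this. Let $k$ be the largest dimension of a component of $A$, or equivalently of $B$. The Gap Hypothesis reads $n\ge2k+2$.

\begin{thm}\label{main}
If $n\ge2k+3$, then $f$ is equivariantly homotopic to an isovariant homotopy equivalence.
\end{thm}

\begin{thm}\label{border}
The same conclusion holds for $n=2k+2$ in each of these cases:
\begin{enumerate}
\item[(a)] $G$ has odd order;
\item[(b)] $\pi_1B_\alpha\to\pi_1N$ is onto for every $k$--dimensional component $B_\alpha$ of $B$;
\item[(c)] $n=2$.
\end{enumerate}
\end{thm}

Thus the published semifree statement holds whenever $n$ is odd, $|G|$ is odd, or $N$ is simply connected. Some restriction is necessary.

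\begin{thm}\label{counter}
For $G=\Z/2$, $n=16$ and $k=7$ there is an $f$ as above that is not equivariantly homotopic to any isovariant map. All components of the fixed sets are orientable.
\end{thm}

The involutions in this example reverse orientation. A product construction gives an orientation preserving, nonsemifree counterexample to \cite[Theorem 1.1]{Sc}. We do not decide whether there is one that is both semifree and orientation preserving. It would have $|G|$ even and $n=2k+2$, and would violate (b).

\subsection*{Overview of the paper}

Section~\ref{s3} removes the unwanted preimage, and Section~\ref{s4} completes the proof of Theorem~\ref{main}. Section~\ref{s5} proves Theorems~\ref{border} and~\ref{counter}. Section~\ref{s6} locates the error in \cite{Sc} and discusses the criterion given there for maps of degree one.

\section{Preliminary adjustments and tracks}\label{s3}

All maps and homotopies are equivariant, except those defined on a single cell or sphere. Let $U$ be an open tubular neighborhood of $B$, identified with the normal bundle, and let $D'\subset U$ be the unit disk bundle. Let $D$ be a closed tubular neighborhood of $A$, so small that $f(D)\subset U$. Put
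\[
S=\partial D,\quad E=M-\operatorname{Int}D,\qquad S'=\partial D',\quad E'=N-\operatorname{Int}D'.
\]
Since $G$ acts freely on $E$, we carry out PL constructions in $E/G$ and regard maps $E\to N$ as sections of the bundle $(E\times N)/G\to E/G$. Only nonequivariant general position is needed.

Perturb $f$ so that $f|E$ and $f|S$ are smooth and transverse to $B$. Then
\[
Z=E\cap f^{-1}(B)
\]
is a compact manifold of dimension at most $k$, with $\partial Z=Z\cap S$. Triangulate $E/G$ with $Z/G$ as a subcomplex. Choose an invariant PL function $\rho\colon Z\to[0,1]$ that vanishes exactly on $\partial Z$, and let
\[
T=\{(z,s)\mid z\in Z,\ 0\le s\le\rho(z)\}.
\]
This is $Z\times I$ with $\partial Z\times I$ pinched to $\partial Z$. Its boundary consists of a top $T^+$ and a bottom $T^-$, both copies of $Z$, and $T$ collapses to $T^-$.

\begin{defn}
A \emph{track} is a map $t\colon T\to E$ together with a homotopy $\gamma\colon T\times I\to N$ such that
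\begin{enumerate}
\item $t|T^+$ is the inclusion of $Z$, and $t(T^-)\subset S$;
\item $\gamma$ starts at $ft$, ends in $U$, and is stationary on $\partial T$.
\end{enumerate}
It is \emph{embedded} if $t$ is a PL embedding with $t^{-1}(S)=T^-$; we then identify $T$ with its image. It is \emph{clean} if $\gamma((T-T^+)\times I)$ misses $B$.
\end{defn}

Near $\partial T$ the paths of $\gamma$ lie in $U$. By shortening them we may, and always do, take $\gamma$ stationary on a neighborhood of $\partial T$.

\begin{lem}\label{exist}
If $n\ge2k+2$, there is a track. If $n\ge2k+3$, there is a clean embedded track.
\end{lem}

\begin{proof}
Let $\hat P$ be the space of pairs consisting of a point $x\in M$ and a path from $f(x)$ to a point of $U$. It fibers over $M$; let $P$ be the part over $E$. Constant paths give a commutative square of inclusions
\[
\begin{array}{ccc}
S&\longrightarrow&P\\
\downarrow&&\downarrow\\
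D&\longrightarrow&\hat P.
\end{array}
\]
The endpoint map $\hat P\to U$ is a homotopy equivalence because $f$ is one. So is $f\colon D\to U$, because $f\colon A\to B$ is one. Hence the bottom arrow is a homotopy equivalence.

The inclusions $S\subset D$ and $E\subset M$ are $(n-k-1)$--connected, and $n-k-1\ge k+1$. So both vertical arrows are $(k+1)$--connected, and therefore $S\to P$ is $k$--connected.

Constant paths also map $(Z,\partial Z)$ into $(P,S)$. As $Z$ consists of free cells of dimension at most $k$, this map deforms rel $\partial Z$ into $S$. The deformation is a map $T\to P$, which is the same thing as a track.

Since $P\to E$ is a fibration, any deformation of $t$ through maps satisfying (1) is covered by a deformation of tracks. Put $t$ in general position, first on $T^-$ rel $\partial Z$ and then on $T$ rel $\partial T$. It embeds $T^-$ because $2k<n-1$. If $n\ge2k+3$, it embeds $T$ because $2(k+1)<n$, and then $f(T-Z)$ misses $B$. Finally $(k+2)+k<n$, so a small perturbation of $\gamma$, fixed on $T\times0$ and near $\partial T\times I$, makes the track clean.
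\end{proof}

\begin{prop}\label{remove}
If there is a clean embedded track, then $f$ is homotopic to a map with $f(D)\subset U$ and $f(E)\subset N-B$.
\end{prop}

\begin{proof}
Use $\gamma$ on $T$ and the stationary homotopy on a small neighborhood of $D\cup Z$. Outside that neighborhood both $f$ and $\gamma$ take values in $N-B$, so we may extend the homotopy there with values in $N-B$. The new map $f$ sends $D\cup T$ into $U$, and $E\cap f^{-1}(B)$ is still $Z$.

The polyhedron $S\cup T$ collapses to $S$. Hence a regular neighborhood $C$ of it in $E$ is a regular neighborhood of $S$, that is, a collar \cite[Chapter 3]{RS}. Take $C$ so small that $f(C)\subset U$. Stretching along the collar gives a map $e\colon M\to M$, homotopic to the identity, with $e(D)=D\cup C$ and $e(E)=\overline{E-C}$. The latter set misses $Z$, so $fe$ is the required map.
\end{proof}

\section{Normal straightening and homotopy equivalences}\label{s4}

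Call a map $M\to N$ \emph{straight} if it sends $E$ into $E'$ and its restriction to $D$ is the fiberwise cone on a fiber preserving map $S\to S'$. Straight maps are isovariant.

\begin{prop}\label{straight}
Suppose that $f(D)\subset U$ and $f(E)\subset N-B$. Then $f$ is homotopic to a straight map. If $n-k\ge3$, every straight equivariant homotopy equivalence restricts to homotopy equivalences $S\to S'$ and $E\to E'$, and is an isovariant homotopy equivalence.
\end{prop}

\begin{proof}
By compactness there are radii $r<1<r'$ such that $f(D)$ lies within radius $r'$ of $B$ and $f(E)$ stays outside radius $r$. Squeezing the radii between $r$ and $r'$ to $1$, we arrange that $f(D)\subset D'$ and $f(E)\subset E'$.

Let $p\colon D\to A$ and $p'\colon D'\to B$ be the projections. Contracting the fibers of $D$ gives a homotopy from $p'f|D$ to $fp$. Lift it to the bundle pair $(D',S')$, and extend over $E$ with values in $E'$. Now $f|D$ preserves fibers, and a linear homotopy rel $S$ turns it into the cone on $f|S$.

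Next let $f$ be straight and $n-k\ge3$. The map $(D,S)\to(D',S')$ has degree $\pm1$, since $f$ does. Thus
\[
f_*(f^*u\cap[D,S])=\pm\,u\cap[D',S']
\]
for every class $u\in H^*(D')$, with any local coefficients. As $D\to D'$ is a homotopy equivalence, Poincar\'e duality shows that $H_*(D,S)\to H_*(D',S')$ is an isomorphism. By excision so is $H_*(M,E)\to H_*(N,E')$.

The inclusions $S\subset D$ and $E\subset M$ and their analogs in $N$ are $2$--connected. The five lemma therefore shows that $S\to S'$ and $E\to E'$ induce isomorphisms on fundamental groups and on homology with all local coefficients. By Whitehead's theorem they are homotopy equivalences, and they are equivariant ones because the actions are free.

A map of fibrations that is a homotopy equivalence on total spaces and on bases has an inverse up to fiber preserving homotopy \cite[Section 7.5]{May}; the proof is formal and works equivariantly. So there are a fiber preserving map $g\colon S'\to S$ and a fiber preserving homotopy $fg\simeq\mathrm{id}$. Extend both over $D'$ by coning. Since $E\to E'$ is an equivariant homotopy equivalence, both also extend over $E'$, with values in $E$ and $E'$ respectively.

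The result is a straight map $g\colon N\to M$ with $fg$ isovariantly homotopic to the identity. The same argument gives $g$ an isovariant right homotopy inverse. Hence $f$ is an isovariant homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{exist} and Propositions~\ref{remove} and~\ref{straight} in turn.
\end{proof}

\section{The borderline dimension}\label{s5}

We use the following facts from Wall \cite[Theorem 5.2]{Wa}. An immersed $m$--sphere $x$ with trivial normal bundle in a $2m$--manifold, $m\ge3$, has a self-intersection number $\mu(x)\in\Z\pi_1/\{y-(-1)^m\bar y\}$. If $\lambda$ is the intersection pairing, then
\[
\lambda(x,x)=\mu(x)+(-1)^m\overline{\mu(x)},\qquad \mu(x\#x')=\mu(x)+\mu(x')+\lambda(x,x').
\]
If $\mu(x)=0$, then $x$ is regularly homotopic to an embedding.

\subsection*{Proof of Theorem~\ref{border}}

First let $n=2k+2\ge4$. Then $n-k\ge3$, so it is enough to find a clean embedded track.

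Take the track of Lemma~\ref{exist} in general position. In $E/G$ it has finitely many transverse double points, all interior. Remove each by \emph{piping}: push one sheet along an arc in the other sheet and over the edge $Z$. This deforms $t$ rel $\partial T$, so we obtain an embedded track.

Triangulate $T$ finely. By general position $\gamma$ misses $B$ over $T-Z$, except inside the prisms $\tau\times I$, where $\tau$ is a $(k+1)$--simplex disjoint from $\partial T$. Each such prism defines a class
\[
o(\tau)\in\Pi=\pi_{k+2}(N,N-B).
\]
If all these classes vanish, then $\gamma$ can be changed inside the prisms to make the track clean.

Let $R=D\cup C$, where $C$ is a regular neighborhood of $S\cup T$ in $E$. As before $C$ is a collar, so $(M,R)\cong(M,D)$. We claim that
\[
f_*\colon\pi_{k+2}(M,M-R)\longrightarrow\Pi
\]
is onto. By the Hurewicz theorem both groups are homology groups with coefficients in $\Z[\pi_1N]$. By duality every element of $\Pi$ has the form $u\cap[N]$ with $u\in H^k(U)$. Now $R$ deformation retracts to $D\cup T$, so $\gamma$ gives a homotopy rel $D\cup Z$ from $f|R$ to a map $r\colon R\to U$. Thus $r^*u$ extends the class $f^*u\in H^k(D\cup Z)$. Consequently $r^*u\cap[M]$ maps to $\pm u\cap[N]$, which proves the claim.

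The group $\pi_{k+2}(M,M-R)$ is generated, over $\pi_1$, by the fiber disks of $R$ over the $k$--dimensional components of $A$. Call their boundary spheres, pushed slightly outside $R$, \emph{meridians}. Suppose that we tube $\tau$ to a meridian along an arc in $E-Z$. The fiber disk gives a homotopy in $M$ from the new $t$ to the old one. Prefixing its image under $f$ to $\gamma$ changes $o(\tau)$ by the image of that disk, with either sign we choose. By the claim, finitely many such moves, made equivariantly, kill every $o(\tau)$.

We can take the tubes embedded in $E/G$, disjoint from each other and from the rest of the track. We can also place the meridians in disjoint open subsets of $(M-R)/G$ of the form $(S^{k+1}/G)\times\R^{k+1}$. There each meridian $x$ is immersed as the graph of a generic function $S^{k+1}\to\R^{k+1}$. Only the double points of these spheres remain to be removed.

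\emph{Case (a).} A nontrivial group of odd order acts freely on $S^{k+1}$, so $k+1$ is odd and at least $3$. The sphere $x$ has trivial normal bundle and can be translated off itself, so $\lambda(x,x)=0$. Since $G$ has no involutions, this forces the coefficients of $\mu(x)$ at nontrivial elements to vanish. The coefficient at the identity vanishes because $x$ lifts to an embedding in the universal cover. So we may embed each meridian in its own open set before tubing. The resulting track is embedded, and all $o(\tau)$ vanish.

\emph{Case (b).} Make the track clean, with its double points still present, and then pipe them off. Both sheets at a double point belong to one component $T_0$ of $T/G$. The top of $T_0$ maps into one $k$--dimensional component $B_\alpha$, and $\gamma$ ends on $T_0$ in the corresponding component $U_\alpha$ of $U$.

The piping homotopy of $T_0$ crosses $Z$ only in the top of $T_0$. So for $\tau$ in $T_0$, the new class $o(\tau)$ is a $\Z[\pi_1N]$--multiple of the fiber disk of $B_\alpha$. By hypothesis it comes from $\pi_{k+2}(U_\alpha,U_\alpha-B_\alpha)$. We cancel it by appending to $\gamma$ a homotopy inside $U_\alpha$, supported on the orbit of $\tau$.

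\emph{Case (c).} This is classical. The group $G$ is cyclic and acts by rotations near its fixed points. If $N$ is not a sphere, give $M$ and $N$ invariant metrics of constant curvature. Then $f$ induces an isomorphism between the orbifold fundamental groups, which are cocompact Euclidean or Fuchsian groups. By the theorems of Bieberbach and Macbeath \cite{Mac}, every such isomorphism is induced by a homeomorphism of the planes. The lift of $f$ is equivariantly homotopic to this homeomorphism along geodesics.

On spheres the actions are rotations, and $f$ maps poles to poles. As $S^1\to\Omega S^2$ is $2$--connected, $f$ is homotopic to the suspension of an equivariant map $z\mapsto z^d$. Here $d=\pm1$, so this is a homeomorphism. \qed

\subsection*{Proof of Theorem~\ref{counter}}

For even $|G|$ the meridians need not embed, and the example exploits this. Below, $L_*$ denotes Wall's groups $L^h_*$.

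\emph{The target.} On $\R\times S^{12}\times S^3$ consider the involutions
\[
a(s,x,y)=(-s,-x,y),\qquad b(s,x,y)=(2-s,-x,y).
\]
They generate an infinite dihedral group $\pi$ that acts freely and preserves orientation. Let $N$ be the quotient. Let $h$ be the involution that changes the signs of the last eight coordinates of $x$ and the last three of $y$. It commutes with $\pi$ and reverses orientation. Put $G=\langle h\rangle$ and $\Gamma=\pi\times G=\pi_1(E'/G)$. In $\Z\Gamma$ we have $\bar a=a$, $\bar b=b$ and $\bar h=-h$.

The fixed set of $G$ consists of four copies of $\RP^7$, coming from the fixed sets of $ah$ and $bh$, and two copies of
\[
X=(\R\times S^4)/\pi=\RP^5\#\RP^5.
\]
The normal bundle of $X$ is trivial: its twisted part $(\R\times S^4\times\R^8)/\pi$ is trivialized by octonion multiplication of $x\in S^4\subset S^7$ with $v\in\R^8$. So $X\times\RP^{10}$ is a boundary component of $E'/G$.

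\emph{Replacing a fixed component.} Cappell's form
\[
\psi=\begin{pmatrix}a&1\\0&b\end{pmatrix}
\]
defines an element of $L_6(\pi)$. By Wall's realization theorem \cite[Theorem 5.8]{Wa}, it is the obstruction of a normal map $F\colon W\to X\times I$ that is the identity at one end and a homotopy equivalence $c\colon X_1\to X$ at the other.

We claim that $F\times\RP^{10}$ has obstruction $\pm h\psi\in L_{16}(\Gamma)$. Let $C_*$ be the cellular $\Z G$--complex of $S^{10}$, with $C_j=\Z G$ and $d_j=1+(-1)^jh$. Let $\phi\colon C^{10-*}\to C_*$ be its duality map. By Ranicki's product formula \cite[Sections I.8 and II.8]{Ra}, the obstruction is represented by the quadratic complex $\psi\otimes\phi$. Because $\psi$ is concentrated in one degree, only the chain homotopy class of $\phi$ enters.

The differentials of $C^{10-*}$ and $C_*$ agree up to sign, and $h=-\bar h$. So there is a strictly symmetric chain isomorphism $\phi'\colon C^{10-*}\to C_*$ whose components are all $\pm h$: start with $h$ in degree $5$, work downwards, and fill in the upper half by symmetry. Chain maps $C^{10-*}\to C_*$ are determined up to homotopy by their effect on $H_0$ and $H_{10}$. For symmetric maps the first determines the second, so $\phi\simeq\pm\phi'$. The duality map of $\psi\otimes\phi'$ is an isomorphism of complexes, and algebraic surgery on the upper half leaves the middle form $h\psi$. This proves the claim.

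\emph{The source.} Attach $W\times\RP^{10}$ to $E'/G$ along $X\times\RP^{10}$. This gives a normal map to $E'/G$ that is a homotopy equivalence on the boundary. By interior surgery make it $8$--connected with kernel form exactly $\pm h\psi$. Call its domain $V$. The kernel has a basis $e,e'$ with
\[
\lambda(e,e)=0,\qquad\lambda(e,e')=\pm h,\qquad\mu(e)=ah.
\]
Take the double cover of $V$, and fill in $X_1\times D^{11}$ and the other disk bundles. We obtain an equivariant map $M_1\to N$ that is a homotopy equivalence on fixed sets. Its only homology kernel is $\Z\Gamma e\oplus\Z\Gamma e'$.

Let $x$ be a meridian of an $\RP^7$ coming from $ah$. Immerse it in $\RP^8\times\R^8\subset V$, near the boundary and away from $e$, as the graph of a linear projection $S^8\to\R^8$. It has trivial normal bundle and one double point, and $\mu(x)=ah$ for a suitable base path. Hence
\[
\mu(e\#x)=2ah=ah-\overline{ah}=0,
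\]
and $e\#x$ is represented by an embedding of $S^8\times D^8$ in $V$.

Since $x$ bounds a disk in $M_1$, the two lifts of this sphere represent $e$ and $he$ there. These classes form a $\Z\pi$--basis of a Lagrangian of the kernel. Surgery on the two spheres therefore yields an equivariant map $f\colon M\to N$ that is a homotopy equivalence. The fixed sets are unchanged, so $f$ is an equivariant homotopy equivalence.

\emph{The obstruction.} Suppose that $f$ is homotopic to an isovariant map. Proposition~\ref{straight} then gives a homotopy equivalence of pairs
\[
(E/G,S/G)\longrightarrow(E'/G,S'/G)
\]
that preserves fibers on the boundary. By the covering homotopy property we may assume that it covers $c$ on $X_1$ and the identity on the other fixed components. We may further assume that on $X_1\times\RP^{10}$ it equals $\beta\circ(c\times1)$, where $\beta$ is a fiber homotopy self-equivalence of $X\times\RP^{10}$ over $X$.

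Glue on $F\times\RP^{10}$, followed by $\beta$, along $X_1\times\RP^{10}$. Since $\beta$ induces the identity of $\Gamma$, we get a normal map $\Phi$ to $E'/G$ with obstruction $\pm h\psi$. On the whole boundary, $\Phi$ is a fiber homotopy equivalence over the identity of $B$.

The hypersurface $Y=\{s=\frac12\}$ in $E'/G$ has fundamental group $G$. It cuts $E'/G$ into two pieces, with groups $\langle a\rangle\times G$ and $\langle b\rangle\times G$. On the boundary, $\Phi$ is already a homotopy equivalence over $\partial Y$ and over each side of it. Its surgery obstruction over $Y$ lies in $L_{15}(\Z/2^-)$, which is zero \cite[Theorem 13A.1]{Wa}. After a normal cobordism rel boundary, $\Phi$ is thus a homotopy equivalence over $Y$. It follows that $h\psi$ is a sum of classes induced from $\langle a\rangle\times G$ and $\langle b\rangle\times G$.

For a finite $\pi$--set $\Omega$, define $\kappa_\Omega\colon L_{16}(\Gamma)\to\Z/2$ by setting $h=1$, tensoring with $\mathbb F_2\Omega$ with its standard inner product, and taking the Arf invariant. Let $\Omega=\{1,2,3\}$, with $a=(12)$ and $b=(23)$. Under either involution, $\Omega$ consists of a fixed point and a free orbit. The free orbit contributes zero, because the sum of its two points spans an invariant Lagrangian. So $\kappa_\Omega=\kappa_{\mathrm{pt}}$ on the induced classes.

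For $h\psi$, however, the two quadratic forms are
\[
x^2+xy+y^2\qquad\text{and}\qquad x_3^2+x_1y_1+x_2y_2+x_3y_3+y_1^2,
\]
with Arf invariants $1$ and $0$. This is a contradiction. \qed

\subsection*{An orientation preserving example}

Let $K=\{\pm1\}^2$ act factorwise on $\R^9\oplus\R^9$, with one point compactification $S^{18}$. Let it act on the manifolds $M$ and $N$ just constructed through the product of the two signs. Then $K$ preserves the orientations of $M\times S^{18}$ and $N\times S^{18}$.

The fixed sets of the subgroups of order two have dimension at most $16$. A component fixed by $K$ has dimension $j\le7$ and lies in such sets of dimensions $16$ and $j+9$. So the Gap Hypothesis holds. The element $(-1,-1)$ has fixed set $M\times S^0$, and an isovariant deformation of $f\times\mathrm{id}$ would restrict there to one of $f$. Hence no such deformation exists.

\section{Final remarks}\label{s6}

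\subsection*{The earlier argument}

For connected $B$ of codimension $q$, the proof of \cite[Proposition 4.2]{Sc} invokes the Blakers--Massey theorem to say that
\[
\pi_i(D',S')\longrightarrow\pi_i(N,N-B)
\]
is bijective for $i\le2q-3$. This requires connectivity of the pair $(E',S')$, which is not available. For a linear action on $N=S^n$ with $n\ge2k+3$, the map in degree $n$ misses the summand $\pi_n(N)$.

\subsection*{Maps of degree one}

The same step underlies \cite[Theorem 2.1(iii)]{Sc}; parts (i) and (ii) of that theorem are unaffected. Part (iii) says that a degree one map which is isovariant near the fixed set can be made isovariant if its nonisovariant points lie in a tubular neighborhood of that set.

As printed, this conflicts with \cite[Example 3.1]{Sc}. That example is a degree one self-map of a linear sphere with degree $|G|+1$ on the fixed sphere, and it is not homotopic to an isovariant map. Yet it can be made isovariant near the fixed sphere, whose normal bundle is trivial. By general position it can also be made isovariant on the complementary free sphere. Its nonisovariant points then lie in a tubular neighborhood.

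Our argument supplies a different sufficient condition. The proof of Lemma~\ref{exist} needs only that $D\to\hat P$ be $k$--connected. Proposition~\ref{remove} and the first assertion of Proposition~\ref{straight} do not use that $f$ is an equivalence. So suppose that $A$ and $B$ have dimension at most $k$ and that $n\ge2k+3$. Then any equivariant map, of any degree, for which $A$ maps $k$--connectedly to the homotopy pullback $M\times^h_NB$ is equivariantly homotopic to an isovariant map.

\end{document}
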